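\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liet}{\mathfrak{t}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\Abs}[1]{\Bigl\lvert #1 \Bigr\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[A short proof of equidistribution of dilated curves]{A short proof of equidistribution \\ of dilated curves on nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

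\begin{abstract}
Kra, Shah, and Sun showed that the polynomial dilates of a sufficiently differentiable curve equidistribute on a compact nilmanifold, under a condition on the tangents of the curve that involves only the abelianization. We give a short, self-contained proof of their theorem and of its refinement for shrinking curves, with no additional differentiability. The proof uses neither a classification of invariant measures nor any earlier equidistribution theorem on nilmanifolds. Its only input from dynamics is the mean ergodic theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Limiting distributions of dilated curves}
A circle of growing radius in a flat torus spreads out evenly, while a growing segment of rational slope stays on a closed geodesic. Which curves behave like the circle is a classical question, studied on tori by Randol~\cite{Randol}.

On a nilmanifold, one expects the answer to be decided by the largest torus factor. Green~\cite{Green} established this principle for flows, Shah~\cite{Shah} for polynomial trajectories, and Leibman~\cite{Leibman} for polynomial sequences, and Green and Tao~\cite{GT} made it quantitative. Bj\"orklund and Fish~\cite{BF} proved it for dilates of polynomial curves in Heisenberg nilmanifolds and conjectured it for other nilmanifolds. Kra, Shah, and Sun~\cite{KSS} settled the conjecture with a much more general theorem, in which the curve need only have a fixed number of derivatives almost everywhere. Topological analogues for definable sets were later obtained by Peterzil and Starchenko~\cite{PS}.

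We give a simpler proof of the theorem of Kra, Shah, and Sun. After introducing the notation, we state their results in Section~\ref{sec:results} and compare the two proofs in Section~\ref{sec:compare}.

\subsection{Nilmanifolds and equidistribution}
\label{sec:nil}
Let $G$ be a connected, simply connected nilpotent Lie group with Lie algebra $\lieg$, let $\Gamma\subset G$ be a discrete cocompact subgroup, and let $\mu$ be the $G$-invariant probability measure on $X=G/\Gamma$. Probability measures $(\mu_t)_{t\geq 0}$ are \emph{equidistributed on $X$} if $\int f\,d\mu_t\to\int f\,d\mu$ as $t\to\infty$ for each $f\in C(X)$.

We use the following textbook facts (see~\cite[Chapters 1 and 5]{CG} and~\cite[Chapter II]{Raghunathan}). The map $\exp\colon\lieg\to G$ is a diffeomorphism, and $\log(\exp(y)\exp(y'))$ is a fixed finite linear combination of $y$, $y'$, and their iterated brackets (the Baker--Campbell--Hausdorff formula). If $G$ is nontrivial, then $G/[G,G]\Gamma$ is a torus of positive dimension, and the center $Z$ of $G$ can be identified with $\R^k$, $k\geq 1$, in such a way that $Z\cap\Gamma=\Z^k$.

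\subsection{Polynomial dilations}
Let $V$ be a finite dimensional real vector space, and fix norms on $V$ and $\lieg$. A family of \emph{dilations} is a polynomial $\rho_t=\sum_j t^jB_j$ whose coefficients $B_j\colon V\to\lieg$ are linear maps. A measurable curve $\phi\colon(0,1)\to V$ and a point $x\in X$ determine measures $\mu_{\phi,x,\rho_t}$ by
\[
\int_X f\,d\mu_{\phi,x,\rho_t}=\int_0^1 f(\exp(\rho_t\phi(u))\cdot x)\,du.
\]

In~\cite{KSS} the subgroup $\Gamma$ is only assumed to be closed and cocompact, and $\rho_t$ maps $\lieg$ to the Lie algebra of $G/\Gamma^0$, where $\Gamma^0$ is the identity component of $\Gamma$, a normal subgroup of $G$. This is our setting for the group $G/\Gamma^0$ and its lattice $\Gamma/\Gamma^0$, with $V=\lieg$. Thus nothing is lost by taking $\Gamma$ discrete.

By the Baker--Campbell--Hausdorff formula,
\begin{equation}\label{eq:Psi}
\Psi_t(v,w)=\log\bigl(\exp(\rho_tv)\exp(-\rho_tw)\bigr)
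\end{equation}
is a polynomial in $(t,v,w)\in\R\times V\times V$. \emph{Throughout, $D\geq 1$ is any integer that bounds its degree in $t$.} The value of $D$ used in~\cite{KSS}, which is expressed in terms of the degrees of $\rho_t$, is one such integer (Remark~\ref{rem:D}).

\subsection{The abelianization}
Let $\bar X=G/[G,G]\Gamma$, let $\liet$ be the Lie algebra of this torus, and let $dq\colon\lieg\to\liet$ be the differential of the quotient map, so that $dq$ vanishes on $[\lieg,\lieg]$. Write
\[
dq\circ\rho_t=\sum_{i=0}^{d_1}t^iA_i,\qquad A_i\colon V\to\liet.
\]
We denote by $\bar X^\ast$ the countable group of characters of $\bar X$. For $\chi\in\bar X^\ast$, the linear form $d\chi\colon\liet\to\R$ is defined by $\chi(\exp y)=e^{2\pi i\,d\chi(y)}$.

\subsection{Equidistribution of differentiable curves}
\label{sec:results}
The main theorem is the following.

\begin{theorem}[{Kra, Shah, and Sun~\cite[Theorem 1.3]{KSS}}]
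\label{thm:main}
Let $\phi\colon(0,1)\to V$ be such that $\phi^{(D)}(u)$ exists for almost every $u$. Assume that for each $\chi\in\bar X^\ast\setminus\{1\}$ and almost every $u$,
\begin{equation}\label{eq:tangent}
d\chi(A_i\phi'(u))\neq 0\quad\text{for some }1\leq i\leq d_1.
\end{equation}
Then $(\mu_{\phi,x,\rho_t})_{t\geq0}$ is equidistributed on $X$ for every $x\in X$.
\end{theorem}

For analytic $\phi$, the hypothesis holds as soon as, for each $\chi\neq1$, one of the functions $d\chi(A_i\phi(\cdot))$ with $i\geq1$ is nonconstant, since its derivative then has only countably many zeros. This is the case that answers the question of Bj\"orklund and Fish. Our argument also yields the local form of the theorem.

\begin{theorem}[{\cite[Theorem 3.1]{KSS}}]
\label{thm:local}
Under the same hypotheses, almost every $u\in(0,1)$ has the following property. If $\ell_t\to\infty$ and $\ell_t/t\to0$, then for all $f\in C(X)$ and $x\in X$,
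\[
\lim_{t\to\infty}\frac{t}{\ell_t}\int_u^{u+\ell_t/t}f(\exp(\rho_t\phi(s))\cdot x)\,ds=\int_Xf\,d\mu.
\]
\end{theorem}

In both theorems the proof gives convergence uniformly in $x$. The existence of $\phi^{(D)}(u)$ is used only through Taylor's formula
\begin{equation}\label{eq:Taylor}
\phi(u+h)=P_u(h)+o(\abs{h}^D)\quad\text{as }h\to0,
\end{equation}
where $P_u$ is a polynomial with $P_u(0)=\phi(u)$ and $P_u'(0)=\phi'(u)$.

\subsection{Relation to earlier arguments}
\label{sec:compare}
The proof in~\cite{KSS}, which is the only one we know of in this generality, has two substantial parts. The first shows that a limit measure is invariant under a nontrivial subgroup. This requires a scaling exponent depending on the point, together with Lusin, Egorov, and density point arguments. The second identifies the limit, using the classification of ergodic measures and orbit closures~\cite{Lesigne,Ratner}, singular sets, and Zariski density.

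We avoid both parts. We replace the curve by its Taylor polynomial \emph{before} looking for invariance. The velocity is then a polynomial of bounded degree, and an invariant direction is found by normalizing it. Next, instead of classifying invariant measures, we average an eigenfunction of the center along this direction. The modulus of the average is a function on a smaller nilmanifold, so induction bounds the limit by an $L^1(\mu)$ norm, which the mean ergodic theorem shows to be small.

The ingredients have precedents. From~\cite{KSS} we keep the use of arcs at scale $1/t$, the expression~\eqref{eq:Psi}, and the idea, also found in~\cite{Shah}, of obtaining invariance by shifting the parameter. Frantzikinakis~\cite{Fr} used Taylor approximation on short intervals to reduce equidistribution on nilmanifolds to the polynomial case. Our polynomial statement, Theorem~\ref{thm:poly}, is a qualitative, continuous time counterpart of~\cite[Theorem 2.9]{GT}. We claim no novelty for that statement; the point is its short proof. Induction with eigenfunctions of a central torus appears in~\cite{Parry,GT}, and lifting equidistribution from the base of a torus extension goes back to Furstenberg~\cite{Furstenberg}. The reduction to a one dimensional center is standard in Kirillov theory (see~\cite{CG}). Finally, Lemma~\ref{lem:mean} is a classical instance of the Mautner phenomenon (see~\cite{Green,Moore}), and we include the usual conjugation argument for it.

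\section{Equidistribution of dilated curves}

\subsection{An equidistribution result for polynomial curves}
Both theorems follow from a result on sequences of polynomial curves. Its test functions are allowed to depend on the parameter, as this is needed for the induction.

\begin{theorem}\label{thm:poly}
Let $p_n\colon\R\to\lieg$ be polynomials of bounded degree such that for each $\chi\in\bar X^\ast\setminus\{1\}$,
\begin{equation}\label{eq:fast}
\max_{0\leq s\leq1}\abs{d\chi\circ dq(p_n'(s))}\to\infty\quad\text{as }n\to\infty.
\end{equation}
Then for any points $x_n\in X$ and any $F\in C([0,1]\times X)$,
\begin{equation}\label{eq:poly}
\int_0^1F(s,\exp(p_n(s))\cdot x_n)\,ds\longrightarrow\int_0^1\!\!\int_XF(s,x)\,d\mu(x)\,ds.
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:poly}. We first deduce Theorems~\ref{thm:main} and~\ref{thm:local} from it.

\subsection{Dilates of short arcs}
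Let $\phi$ be as in Theorem~\ref{thm:main}. Call $u\in(0,1)$ \emph{good} if~\eqref{eq:Taylor} holds and~\eqref{eq:tangent} holds for all $\chi\neq1$. Since $\bar X^\ast$ is countable, almost every point is good. In particular, $\phi$ is continuous almost everywhere, and hence Lebesgue measurable.

It suffices to consider $f\in C(X)$ with $\int f\,d\mu=0$ and $\norm{f}_\infty\leq1$. Set $f_{t,x}(u)=f(\exp(\rho_t\phi(u))\cdot x)$ for $u\in(0,1)$, and $f_{t,x}(u)=0$ otherwise. For $L,T\in\N$, define
\[
E_{L,T}(u)=\sup_{t\geq T,\ x\in X}\Abs{\int_0^1f_{t,x}(u+sL/t)\,ds}.
\]
This is a supremum of continuous functions of $u$, so it is measurable. It is at most $1$ and is nonincreasing in $T$.

\begin{proposition}\label{prop:short}
If $u$ is good, then $\lim_{L\to\infty}\lim_{T\to\infty}E_{L,T}(u)=0$.
\end{proposition}

\begin{proof}
Since $\Psi_t(v,v)=0$ for all $t$, the coefficient of each power of $t$ in $\Psi_t(v,w)$ is a polynomial that vanishes when $v=w$. Hence for $t\geq1$ and $v,w$ in a bounded set,
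\[
\norm{\Psi_t(v,w)}=O(t^D\norm{v-w}).
\]
Fix $L$, and take $v=\phi(u+sL/t)$ and $w=P_u(sL/t)$. By~\eqref{eq:Taylor}, this bound tends to $0$ as $t\to\infty$, uniformly in $s\in[0,1]$. As $\exp(\rho_tv)=\exp(\Psi_t(v,w))\exp(\rho_tw)$ and $X$ is compact, we get
\begin{equation}\label{eq:approx}
f_{t,x}(u+sL/t)-f\bigl(\exp(\rho_tP_u(sL/t))\cdot x\bigr)\to0
\end{equation}
as $t\to\infty$, uniformly in $s\in[0,1]$ and $x\in X$.

If the proposition fails, there are $\delta>0$ and $L_n\to\infty$ with $E_{L_n,T}(u)>2\delta$ for all $n$ and $T$. For each $n$, using~\eqref{eq:approx} with $L=L_n$, we can then choose $t_n\geq n$ and $x_n\in X$ such that
\begin{equation}\label{eq:bad}
\Abs{\int_0^1f(\exp(p_n(s))\cdot x_n)\,ds}>\delta,
\end{equation}
where $p_n(s)=\rho_{t_n}P_u(sL_n/t_n)$. These polynomials have degree at most $\deg P_u$, and for $\chi\neq1$,
\[
d\chi\circ dq(p_n'(0))=L_n\sum_{i=0}^{d_1}t_n^{i-1}\,d\chi(A_i\phi'(u)).
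\]
By~\eqref{eq:tangent}, the highest nonzero term of the sum has $i\geq1$, so the sum is bounded away from $0$ for large $n$. Thus~\eqref{eq:fast} holds, and~\eqref{eq:bad} contradicts Theorem~\ref{thm:poly}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Translating an interval $I$ by $sL/t$, where $0\leq s\leq1$, changes $\int_If_{t,x}$ by at most $2L/t$. Averaging over $s$ gives, for $t\geq T$,
\begin{equation}\label{eq:average}
\Abs{\int_If_{t,x}(u)\,du}\leq\int_IE_{L,T}(u)\,du+\frac{2L}{t}.
\end{equation}
Take $I=(0,1)$, and let $t\to\infty$, then $T\to\infty$, and then $L\to\infty$. The right side tends to $0$ by Proposition~\ref{prop:short} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Since $C(X)$ is separable, it suffices to find a set of full measure for each fixed $f$ as above. Almost every $u$ is good and is a Lebesgue point of all the countably many functions $E_{L,T}$. For such $u$, take $I=[u,u+\ell_t/t]$ in~\eqref{eq:average} and divide by $\ell_t/t$. Since $2L/\ell_t\to0$, the right side tends to $E_{L,T}(u)$ as $t\to\infty$. Now apply Proposition~\ref{prop:short}.
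\end{proof}

\begin{remark}\label{rem:D}
We check that no more derivatives are required here than in~\cite{KSS}. Let $\lieg^{(0)}=\lieg$ and $\lieg^{(k)}=[\lieg,\lieg^{(k-1)}]$, suppose that $\lieg^{(\kappa)}=0$, and let $D_k$ bound the degree of $\rho_t$ modulo $\lieg^{(k)}$. The number of derivatives assumed in~\cite{KSS} is
\begin{equation}\label{eq:DKSS}
\max\{D_{k_1}+\dots+D_{k_n}\colon n\geq 1,\ k_m\geq1,\ k_1+\dots+k_n\leq\kappa\}.
\end{equation}
For $B_j\neq0$, let $k(j)$ be the least $k$ with $B_jV\not\subset\lieg^{(k)}$. Then $j\leq D_{k(j)}$ and $B_jV\subset\lieg^{(k(j)-1)}$. The coefficient of $t^i$ in $\Psi_t$ is a linear combination of brackets of $n\geq1$ vectors taken from $B_{j_1}V,\dots,B_{j_n}V$, where $\sum j_m=i$. Such a bracket lies in $\lieg^{(\sum k(j_m)-1)}$. If it is nonzero, then $\sum k(j_m)\leq\kappa$, and so $i\leq\sum D_{k(j_m)}$ is at most~\eqref{eq:DKSS}. In particular, for $\rho_tv=tv$ one may take $D=\kappa$, which is $1$ on a torus.
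\end{remark}

\section{Equidistribution of polynomial curves}
\label{sec:poly}

\subsection{Averages along a one parameter subgroup}
We begin with the one fact about Haar measure that the induction needs. Recall that $Z$ is the center of $G$.

\begin{lemma}\label{lem:mean}
Assume that $\dim Z=1$. Let $\xi$ be a nontrivial unitary character of $Z$, and let $f\in C(X)$ satisfy $f(zx)=\xi(z)f(x)$ for all $z\in Z$ and $x\in X$. Then for each nonzero $Y\in\lieg$,
\[
\frac1R\int_0^Rf(\exp(rY)\cdot x)\,dr\to0\quad\text{in }L^2(\mu)\text{ as }R\to\infty.
\]
\end{lemma}

\begin{proof}
Translation gives a strongly continuous unitary action of $G$ on $L^2(\mu)$. By von Neumann's mean ergodic theorem, the averages converge in $L^2(\mu)$ to a function $h$ fixed by $\exp(\R Y)$. Since $Z$ is central, $h(z\,\cdot)=\xi(z)h$ for all $z\in Z$. So $h=0$ will follow once we show that $Z$ fixes $h$.

Among the nonzero $U\in\lieg$ for which $\exp(\R U)$ fixes $h$, choose one lying as deep as possible in the lower central series. Suppose that $U$ is not central. Then $\ad U$ is nilpotent and nonzero, so there is $W\in\lieg$ with $U':=[U,W]\neq0$ and $[U,U']=0$. For $r\in\R$ and $m\in\N$, we have
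\[
\exp(mrU)\exp(W/m)\exp(-mrU)=\exp(W/m+rU').
\]
As $\exp(\pm mrU)$ is unitary and fixes $h$, this implies
\[
\norm{\exp(W/m+rU')h-h}_2=\norm{\exp(W/m)h-h}_2.
\]
Letting $m\to\infty$ shows that $\exp(\R U')$ fixes $h$. But $U'$ lies deeper than $U$, a contradiction. Hence $U$ is central, and $Z=\exp(\R U)$ fixes $h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}
We use induction on $\dim G$, the case $\dim G=0$ being trivial. Put $g_n=\exp\circ\,p_n$, and denote the left and right sides of~\eqref{eq:poly} by $\nu_n(F)$ and $\nu(F)$. Identify $(Z,Z\cap\Gamma)$ with $(\R^k,\Z^k)$, and let $Z$ act on $[0,1]\times X$ through the second coordinate.

\begin{claim}\label{claim:quotient}
If $F$ is invariant under a nonzero rational subspace $N$ of $Z$, then $\nu_n(F)\to\nu(F)$.
\end{claim}

\begin{proof}
Since $N/(N\cap\Gamma)$ is compact, $N\Gamma/N$ is discrete and cocompact in the simply connected nilpotent group $G/N$. The function $F$ descends to $[0,1]\times G/N\Gamma$, and $\mu$ projects to the invariant probability measure on $G/N\Gamma$. A nontrivial character of the abelianization of $G/N\Gamma$ lifts to a nontrivial character of $\bar X$, so the projections of the $p_n$ satisfy~\eqref{eq:fast}. Thus the induction hypothesis applies.
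\end{proof}

The torus $Z/(Z\cap\Gamma)$ acts on $[0,1]\times X$. Convolution with the Fej\'er kernels of this torus shows that every continuous function on $[0,1]\times X$ is a uniform limit of finite sums of continuous eigenfunctions. So we may assume that
\begin{equation}\label{eq:eigen}
F(s,zx)=\xi(z)F(s,x)\quad\text{for all }z\in Z,
\end{equation}
where $\xi(z)=e^{2\pi i\,a\cdot z}$ and $a\in\Z^k$. If $a^\perp\neq0$, we are done by Claim~\ref{claim:quotient}. There remains the case in which $k=1$ and $\xi$ is nontrivial. Then $\nu(F)=0$ because $\mu$ is $Z$-invariant, and we must show that $\nu_n(F)\to0$. As the hypotheses pass to subsequences, it is enough to prove this along some subsequence.

By the formula for the derivative of $\exp$, the velocity of $g_n$, carried to the identity by right translation, is
\[
Y_n(s):=g_n'(s)g_n(s)^{-1}=\sum_{j=0}^{\dim G}\frac{(\ad p_n(s))^j}{(j+1)!}\,p_n'(s).
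\]
Thus the $Y_n$ are polynomials of bounded degree, and $dq\circ Y_n=dq\circ p_n'$. Since $\bar X$ has a nontrivial character,~\eqref{eq:fast} gives
\[
M_n:=\max_{0\leq s\leq1}\norm{Y_n(s)}\to\infty.
\]
The $Y_n/M_n$ are unit vectors in a finite dimensional normed space of polynomials. After passing to a subsequence, they converge coefficientwise to a nonzero polynomial $Y\colon\R\to\lieg$. Define
\[
F_r(s,x)=F(s,\exp(rY(s))\cdot x).
\]

\begin{claim}\label{claim:shift}
For each $r\geq0$, we have $\nu_n(F)-\nu_n(F_r)\to0$.
\end{claim}

\begin{proof}
For fixed $s$, the curve $c_{n,s}(r)=g_n(s+r/M_n)g_n(s)^{-1}$ starts at the identity and solves
\[
c_{n,s}'(r)c_{n,s}(r)^{-1}=Y_n(s+r/M_n)/M_n.
\]
The right side tends to $Y(s)$, locally uniformly in $r$. By continuous dependence of solutions of differential equations, $c_{n,s}(r)\to\exp(rY(s))$. Shifting the variable of integration by $r/M_n$ gives
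\[
\nu_n(F)=\int_0^{1-r/M_n}F\bigl(s+r/M_n,\,c_{n,s}(r)g_n(s)\cdot x_n\bigr)\,ds+o(1).
\]
Since $[0,1]\times X$ is compact, for each $s\in[0,1)$ the integrand differs from $F_r(s,g_n(s)\cdot x_n)$ by $o(1)$. The claim follows by dominated convergence.
\end{proof}

For $R>0$, let $H_R=\frac1R\int_0^RF_r\,dr$, a continuous function on $[0,1]\times X$. Claim~\ref{claim:shift} and dominated convergence give $\nu_n(F)-\nu_n(H_R)\to0$. Since $Z$ is central, $H_R$ also satisfies~\eqref{eq:eigen}, and therefore $\abs{H_R}$ is $Z$-invariant. Applying Claim~\ref{claim:quotient} to $\abs{H_R}$ with $N=Z$, we obtain
\[
\limsup_{n\to\infty}\abs{\nu_n(F)}\leq\lim_{n\to\infty}\nu_n(\abs{H_R})=\int_0^1\norm{H_R(s,\cdot)}_{L^1(\mu)}\,ds.
\]
The last integrand is at most $\norm{F}_\infty$. By Lemma~\ref{lem:mean}, it tends to $0$ as $R\to\infty$ whenever $Y(s)\neq0$, which is the case for all but finitely many $s$. Hence $\nu_n(F)\to0$, and Theorem~\ref{thm:poly} is proved. \qed

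\end{document}
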